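\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cvn}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\iv}{^{-1}}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\F}{\mathcal F}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Fermat points in small cancellation groups and Rapid Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Rapid Decay property for finitely generated
groups with a possibly infinite $C'(1/6)$ presentation. This contains the
theorem of Arzhantseva and Dru\c{t}u on $C'(1/10)$--groups and recovers its
extension by Bodart and Osin. As the center of a triple of points we take a
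vertex minimizing the sum of the distances to them. With this choice, no
classification of geodesic triangles is needed. We use only van Kampen's
lemma, Euler's formula and the Cauchy--Schwarz inequality.
\end{abstract}
\maketitle

\section{Introduction}

Infinite small cancellation presentations supply many finitely generated
groups with exotic behavior. These groups are direct limits of hyperbolic
groups, but the hyperbolicity constants are unbounded, so analytic estimates
do not automatically pass to the limit. The property of Rapid Decay
(property RD) is one such estimate. Haagerup discovered it for free groups
\cite{Haa}, and Jolissaint and de la Harpe established it for hyperbolic
groups \cite{Jol,dlH}. Arzhantseva and Dru\c{t}u proved it for all finitely
generated groups with an infinite $C'(1/10)$ presentation
\cite[Theorem 1.1]{AD}. Our purpose is to give an elementary proof of their
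theorem.

\subsection{Main technical tool: Fermat points}
A standard way to prove property RD is to assign a center to each triple
$x,y,z$, in such a way that few centers occur when $x,y$ are fixed and $z$
varies. For small cancellation groups, centers have so far been found by
inspecting every possible shape of a geodesic triangle.

We use instead a \emph{Fermat point} of the triple, that is, a vertex $m$
with the least sum of distances to $x,y,z$. Such a point exists in every
group, and the definition is symmetric and invariant, so it only remains to
count. By minimality, a path going geodesically from $x$ to $m$ and then to
$y$ never runs along more than $\frac23$ of a relator. Since
$\frac23=1-2\cdot\frac16$, this is just enough to force the path to bound a
ladder, a single row of cells, with a geodesic from $x$ to $y$. Three
integers then locate $m$; see Theorem \ref{thm:count}.

\subsection{The result and its earlier proofs}

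\begin{thm}\label{thm:main}
Let $G=\langle A\mid R\rangle$, where $A$ is finite and $R$ is a finite or
infinite set of relators satisfying $C'(1/6)$. If $r\ge0$ is an integer,
$f\in\mathbb CG$ is supported on elements of length at most $r$, and
$g\in\ell^2(G)$, then
\[
  \|f*g\|\le (r+1)^{9/2}\,\|f\|\,\|g\| .
\]
Hence $G$ has property RD. In particular, so does every finitely generated
$C'(1/10)$--group.
\end{thm}

We know of two earlier proofs of property RD for such groups.

\begin{itemize}
\item The proof in \cite{AD}, for $C'(1/10)$, describes all the geodesics
between two points by a criss-cross decomposition. It then estimates the
convolution separately for each shape of geodesic triangle.

\item A much shorter proof, for $C'(1/6)$, was circulated by Osin in 2014
(see \cite[\S3.2]{Sap}) and is given in full by Bodart and Osin
\cite[\S4]{BO}. It applies a criterion of Chatterji and Ruane \cite{CR} to
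the union of a geodesic with the relator loops having at least a sixth of
their length on it. Three properties of these sets are checked: triple
intersections, growth and diameter. The verification rests on two results
of Strebel \cite[Lemma 41 and Theorem 43]{Str}, the convexity of relator
loops and the classification of geodesic triangles, of which six types are
examined.
\end{itemize}

The proof below uses neither result of Strebel, and it has no triple
intersections or diameters to check. The ladder is the only shape of diagram
that occurs. Our exponent $9/2$ is larger than the exponent $3$ in
\cite{BO}; under $C'(1/10)$ the argument shortens further and gives $3$ as
well (Remark \ref{rmk:ten}).

To our knowledge, the new ingredient is the use of Fermat points as centers.
The others are known ideas, which we prove in the form that we need. Lemma
\ref{lem:ladder} is a variant of Strebel's description of bigons \cite{Str}
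and of the ladder theorem of McCammond and Wise \cite{MW}. It comes from the
curvature count behind Greendlinger's lemma \cite[Ch.~V]{LS}. Points are
counted along relators determined by a geodesic in both \cite{AD} and
\cite{BO}. The passage from centers to property RD is Haagerup's argument,
as developed in \cite{CR,DS,BM} and formulated by Sapir as the centroid
criterion \cite[Theorem 2.3]{Sap}.

\subsection{Plan of the paper}
Section \ref{sec:rd} fixes notation. Section \ref{sec:sc} recalls van Kampen
diagrams and proves the ladder lemma. We count Fermat points in Section
\ref{sec:fermat}, and deduce Theorem \ref{thm:main} in Section
\ref{sec:proof}.

\section{Word metrics and the convolution inequality}\label{sec:rd}

Let $G$ be generated by a finite set $A$. We write $\dist$ for the metric of
the Cayley graph, and $B(x,r)$ for the set of vertices within distance $r$
of $x$. Radii are non-negative integers. A path $\alpha$ has length
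$|\alpha|$ and reverse $\alpha\iv$. The norm of $\ell^2(G)$ is denoted by
$\|\cdot\|$, the space of finitely supported functions by $\mathbb CG$, and
convolution by $f*g(z)=\sum_{xy=z}f(x)g(y)$.

\begin{defn}[Property RD]
The group $G$ has \emph{property RD} if, for some polynomial $P$, we have
$\|f*g\|\le P(r)\|f\|\|g\|$ whenever $f\in\mathbb CG$ is supported in
$B(1,r)$ and $g\in\ell^2(G)$.
\end{defn}

Convolution by $f$ is continuous on $\ell^2(G)$, and $|f*g|\le|f|*|g|$
pointwise. It therefore suffices to prove such an inequality for $f$ and $g$
non-negative and finitely supported.

\section{Preliminaries on small cancellation diagrams}\label{sec:sc}

Let $R$ be a set of non-empty cyclically reduced words in $A^{\pm1}$, closed
under inversion and cyclic permutation. It satisfies $C'(\lambda)$ if every
common prefix of two distinct words $w,w'\in R$ has length less than
$\lambda\min\{|w|,|w'|\}$. Proper powers are allowed.

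\begin{cvn}
From now on, $G=\langle A\mid R\rangle$ and $R$ satisfies $C'(1/6)$.
\end{cvn}

A \emph{contour} is a based, oriented loop in the Cayley graph with label in
$R$. A contour $\tau$ \emph{follows} a path $\gamma$ if $\tau$ and $\gamma$
have a common initial subpath of length at least $|\tau|/6$. If $\tau$ and
$\tau'$ both follow $\gamma$, then their labels share a prefix of length at
least $\min\{|\tau|,|\tau'|\}/6$, and so coincide. Thus
\begin{equation}\label{eq:unique}
  \text{at most one contour follows a given path.}
\end{equation}

We quote one result, van Kampen's lemma \cite[Ch.~V, \S\S1--2]{LS}: a
non-empty reduced word representing $1$ in $G$ is the boundary label of a
reduced diagram $\Delta$ over $R$. Here \emph{reduced} means that the cells
on the two sides of an interior edge have different boundary labels, when
both are read starting along that edge. The $1$--skeleton of $\Delta$ maps
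to the Cayley graph, preserving labels, and we use the same name for a path
and for its image. If the word labels a simple loop, then $\partial\Delta$
is simple too, so $\Delta$ is homeomorphic to a disc. By a \emph{disc
diagram} we mean a reduced diagram homeomorphic to a disc.

A disc diagram has no vertex of degree $1$, as relators are cyclically
reduced. If it has at least two cells, then the vertices of degree at least
$3$ divide its $1$--skeleton into \emph{segments}. A segment is
\emph{exterior} if it lies in $\partial\Delta$, and \emph{interior}
otherwise. (A disc diagram with one cell has no segments.) Let $|\Pi|$
denote the perimeter of a cell $\Pi$. Since $\Delta$ is reduced, $C'(1/6)$
gives
\begin{equation}\label{eq:piece}
  |\sigma|<|\Pi|/6\quad
  \text{for every interior segment $\sigma$ of $\partial\Pi$.}
\end{equation}
Let $e(\Pi)$ and $i(\Pi)$ be the numbers of exterior and interior segments
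in the boundary cycle of $\Pi$, counted with multiplicity. We call $\Pi$ a
\emph{shell} if $e(\Pi)=1$ and $i(\Pi)\le3$.

\begin{lem}[Ladders]\label{lem:ladder}
Let $\Delta$ be a disc diagram, and let two distinct points $x,y$, not
necessarily vertices, divide $\partial\Delta$ into arcs $\p$ and $\q$.
Suppose that at most one shell has its exterior segment contained in $\p$ or
in $\q$, and that this shell, if it exists, has $i=3$. Then every interior
segment joins $\p\setminus\{x,y\}$ to $\q\setminus\{x,y\}$.
\end{lem}

\begin{proof}
We use induction on the number $n$ of cells. There is nothing to prove for
$n=1$, so let $n\ge2$. Put $\kappa(\Pi)=6-2e(\Pi)-i(\Pi)$. If there are $E$
segments and $V$ vertices of degree at least $3$, then $V-E+n=1$ and
$3V\le2E$. Hence
\[
  \sum_\Pi\kappa(\Pi)=6n-2E=6+4E-6V\ge6 .
\]
A cell with $e=0$ has $i\ge7$, by \eqref{eq:piece}. Every cell has $i\ge e$,
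since along its boundary each exterior segment is succeeded by an interior
one. So only shells have $\kappa>0$, and for them $\kappa=4-i\le3$.

The shells with exterior segment in $\p$ or in $\q$ contribute at most $1$
to the sum. Any other shell has $x$ or $y$ in the interior of its exterior
segment. These shells contribute at least $5$, so there are exactly two of
them, one at $x$ and one at $y$, and one of the two has $\kappa=3$. Say it
is the shell $\Pi$ at $x$. Then $\partial\Pi$ consists of an exterior
segment, which passes through $x$ and avoids $y$, and of a single interior
segment $\sigma$. Therefore $\sigma$ joins $\p\setminus\{x,y\}$ to
$\q\setminus\{x,y\}$.

Cut off $\Pi$ along $\sigma$, and replace $x$ by the midpoint of $\sigma$.
In the remaining disc diagram, the cell bordering $\sigma$ has the new point
$x$ in the interior of an exterior segment, unless it is the only cell. All
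other cells keep their segments. So the hypothesis still holds, and
induction applies to the remaining interior segments. None of them ends in
the interior of $\sigma$, so they too join $\p\setminus\{x,y\}$ to
$\q\setminus\{x,y\}$.
\end{proof}

\section{Fermat points in small cancellation groups}\label{sec:fermat}

\begin{defn}[Fermat points]
A \emph{Fermat point} of $x,y,z\in G$ is a vertex $m$ minimizing
\[
  D(m)=\dist(m,x)+\dist(m,y)+\dist(m,z).
\]
We denote by $\F_r(x,y)$ the set of those $m\in B(x,r)$ that are Fermat
points of $x,y,z$ for some $z\in G$.
\end{defn}

Every triple has a Fermat point, since $D$ takes non-negative integer
values. Minimality enters only through the next lemma, which holds in any
connected graph.

\begin{lem}\label{lem:fermat}
Let $m$ be a Fermat point of $x,y,z$, and let $\q$ be the concatenation of
two geodesics $[x,m]$ and $[m,y]$. For all vertices $u\in[x,m]$ and
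$v\in[m,y]$,
\begin{equation}\label{eq:fermat}
  \max\{\dist(u,m),\dist(m,v)\}\le\dist(u,v).
\end{equation}
Consequently, every subpath of $\q$ has length at most twice the distance
between its endpoints. In particular, $\q$ is simple.
\end{lem}

\begin{proof}
Travel from $u$ to $y$ through $v$, and from $u$ to $z$ through $m$. This
gives
\begin{align*}
  D(u)&\le\dist(u,x)+\dist(u,v)+\dist(v,y)+\dist(u,m)+\dist(m,z)\\
      &=D(m)+\dist(u,v)-\dist(m,v).
\end{align*}
As $D(m)\le D(u)$, we get $\dist(m,v)\le\dist(u,v)$. The other inequality is
symmetric. Finally, a subpath of $\q$ is either geodesic, or joins such a
pair $u,v$ and has length $\dist(u,m)+\dist(m,v)$.
\end{proof}

\begin{thm}\label{thm:count}
For all $x,y\in G$ and $r\ge0$, the set $\F_r(x,y)$ has at most $(r+1)^3$
elements.
\end{thm}

\begin{proof}
Fix a geodesic $\p$ from $x$ to $y$. It has at most $r+1$ vertices in
$B(x,r)$. Let $m\in\F_r(x,y)$ lie outside $\p$, and let $\q$ be as in Lemma
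\ref{lem:fermat}.

\medskip
\emph{Step 1: $m$ lies on a ladder along $\p$.}
Let $x'$ be the last vertex of $[x,m]$ on $\p$, and $y'$ the first vertex of
$[m,y]$ on $\p$. By \eqref{eq:fermat} we have
$\dist(x,x')<\dist(x,m)\le\dist(x,y')$, so $x'$ precedes $y'$ on $\p$. The
subpaths $\p'\subseteq\p$ and $\q'\subseteq\q$ from $x'$ to $y'$ form a
simple loop. Fill it with a disc diagram $\Delta$.

If $\alpha$ is a subpath of the boundary cycle of a cell $\Pi$, then its
endpoints are at distance at most $|\Pi|-|\alpha|$. Together with Lemma
\ref{lem:fermat}, this gives
\begin{equation}\label{eq:sides}
  |\alpha|\le\tfrac12|\Pi|\ \text{ if $\alpha$ is geodesic},\qquad
  |\alpha|\le\tfrac23|\Pi|\ \text{ if $\alpha\subseteq\q'$}.
\end{equation}
Suppose that a shell $\Pi$ has its exterior segment $\alpha$ in $\p'$ or in
$\q'$. By \eqref{eq:piece},
\[
  |\alpha|>\bigl(1-\tfrac16 i(\Pi)\bigr)|\Pi|\ge\tfrac12|\Pi| .
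\]
So $\alpha$ is not geodesic. It therefore lies in $\q'$ and has $m$ in its
interior, which can happen for only one shell. The second bound in
\eqref{eq:sides} then forces $i(\Pi)=3$.

By Lemma \ref{lem:ladder}, all interior segments run from $\p'$ to $\q'$.
They have disjoint interiors, so we can list them in order from $x'$ to $y'$
as $\sigma_1,\dots,\sigma_{n-1}$. Let $\sigma_0$ and $\sigma_n$ be the
trivial paths at $x'$ and $y'$. Then $\p'=\p_1\cdots\p_n$ and
$\q'=\q_1\cdots\q_n$, and the cells $\Pi_1,\dots,\Pi_n$ of $\Delta$ have
boundary cycles $\sigma_{j-1}\iv\p_j\sigma_j\q_j\iv$; see Figure
\ref{fig:ladder}.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.9]
  \draw[thick] (0,0)--(12,0);
  \draw[thick] (1,0)--(3,1)--(5.5,1.6)--(7,2)--(8.5,1.5)--(11,0);
  \draw (3,0)--(3,1) (5.5,0)--(5.5,1.6) (8.5,0)--(8.5,1.5);
  \foreach \s/\t in {0/0,1/0,5.5/0,11/0,12/0,5.5/1.6,7/2}
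     \fill (\s,\t) circle (1.7pt);
  \node at (0,-0.35) {$x$};    \node at (1,-0.3) {$x'$};
  \node at (5.5,-0.35) {$u$};  \node at (11,-0.3) {$y'$};
  \node at (12,-0.35) {$y$};
  \node[above] at (5.5,1.6) {$v$}; \node[above] at (7,2) {$m$};
  \node at (4.2,-0.35) {$\p_{k-1}$}; \node at (7,-0.35) {$\p_k$};
  \node at (4.1,1.6) {$\q_{k-1}$};
  \node at (3.8,0.5) {$\Pi_{k-1}$}; \node at (7,0.8) {$\Pi_k$};
  \node[left] at (5.55,0.9) {$\sigma_{k-1}$};
  \node[right] at (8.45,0.65) {$\sigma_k$};
\end{tikzpicture}
\caption{The ladder between $\p'$ (below) and $\q'$ (above).}
\label{fig:ladder}
\end{figure}

\medskip
\emph{Step 2: three integers determine $m$.}
Let $k$ be the least index with $m\in\q_k$. Let $u\in\p'$ and $v\in\q'$ be
the endpoints of $\sigma_{k-1}$, so that $v\in[x,m]$ and $v\ne m$. Put
\[
  a=\dist(x,u),\qquad b=|\sigma_{k-1}|,\qquad c=\dist(v,m)\ge1 .
\]
We recover $m$ from $\p$ and $(a,b,c)$ alone. First, $a$ determines $u$.

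Next, $a$ and $b$ determine $\sigma_{k-1}$. This is clear if $b=0$. If
$b>0$, then $k>1$, and both $\p_{k-1}$ and $\q_{k-1}\subseteq[x,m]$ are
geodesic. By \eqref{eq:piece} and \eqref{eq:sides}, each of them is longer
than $(1-\frac26-\frac12)|\Pi_{k-1}|=\frac16|\Pi_{k-1}|$. So the contour
$\p_{k-1}\iv\sigma_{k-2}\q_{k-1}\sigma_{k-1}\iv$ follows the path from $u$
back to $x$ along $\p$. By \eqref{eq:unique}, this contour is determined by
$u$, and $\sigma_{k-1}\iv$ consists of its last $b$ edges. We also see that
$b<\frac16|\Pi_{k-1}|<|\q_{k-1}|$. Hence, whether or not $b=0$,
\begin{equation}\label{eq:b}
  b\le\dist(x,v).
\end{equation}

Finally, \eqref{eq:piece} and \eqref{eq:sides} give
\[
  |\sigma_{k-1}|+|\p_k|=|\Pi_k|-|\q_k|-|\sigma_k|
  >\bigl(1-\tfrac23-\tfrac16\bigr)|\Pi_k|=\tfrac16|\Pi_k| .
\]
So the contour $\sigma_{k-1}\iv\p_k\sigma_k\q_k\iv$ follows the path that
runs along $\sigma_{k-1}\iv$ and then along $\p$ from $u$ to $y$. By
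\eqref{eq:unique}, this contour is determined by $a$ and $b$, and $m$ is the
vertex lying $c$ edges before its end.

It remains to count the triples. By \eqref{eq:b}, we have
$b+c\le\dist(x,m)\le r$ and $a\le\dist(x,v)+b\le2r$. Including the vertices
on $\p$, we obtain
\[
  \#\F_r(x,y)\le(r+1)+(2r+1)\frac{r(r+1)}2\le(r+1)^3 . \qedhere
\]
\end{proof}

\section{Proof of property RD}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $N=(r+1)^3$. For a finitely supported function $\phi\ge0$ on $G$, define
$\tilde\phi$ on $G\times G$ by
\[
  \tilde\phi(s,t)=
  \begin{cases}
    \phi(st)&\text{if } s\in\F_r(1,st),\\
    0&\text{otherwise.}
  \end{cases}
\]
By Theorem \ref{thm:count}, its $\ell^2$--norm satisfies
$\|\tilde\phi\|^2=\sum_x\#\F_r(1,x)\,\phi(x)^2\le N\|\phi\|^2$.

Let $f,g\ge0$ be finitely supported, with $f$ supported in $B(1,r)$, and put
$h=f*g$. For each $x\in B(1,r)$ and $y\in G$, choose a Fermat point $s$ of
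$1,x,xy$, and set $t=x\iv s$ and $u=s\iv xy$. Then
\[
  x=st\iv,\qquad y=tu,\qquad xy=su ,
\]
so the map $(x,y)\mapsto(s,t,u)$ is injective. By left invariance, $t$ is a
Fermat point of $x\iv,1,y$. By \eqref{eq:fermat}, both $\dist(1,s)$ and
$\dist(1,t)=\dist(x,s)$ are at most $\dist(1,x)\le r$. Thus
\[
  s\in\F_r(1,x),\qquad t\in\F_r(1,y),\qquad s\in\F_r(1,xy).
\]
Applying the Cauchy--Schwarz inequality first in $u$ and then in $(s,t)$, we
get
\begin{align*}
  \|h\|^2=\sum_{x,y}f(x)g(y)h(xy)
  &\le\sum_{s,t,u}\tilde f(s,t\iv)\,\tilde g(t,u)\,\tilde h(s,u)\\
  &\le\sum_{s,t}\tilde f(s,t\iv)\,
      \|\tilde g(t,\cdot)\|\,\|\tilde h(s,\cdot)\|\\
  &\le\|\tilde f\|\,\|\tilde g\|\,\|\tilde h\|
   \le N^{3/2}\|f\|\,\|g\|\,\|h\| .
\end{align*}
Hence $\|f*g\|\le(r+1)^{9/2}\|f\|\|g\|$.
\end{proof}

\begin{rmk}\label{rmk:ten}
Under $C'(1/9)$, and so under the hypothesis $C'(1/10)$ of \cite{AD}, two
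integers suffice in Step 2. Indeed, \eqref{eq:unique} and \eqref{eq:piece}
then hold with $\frac19$ in place of $\frac16$, and
$|\p_k|>(1-\frac23-\frac29)|\Pi_k|=\frac19|\Pi_k|$. So $a$ alone determines
the contour $\p_k\sigma_k\q_k\iv\sigma_{k-1}\iv$, and $m$ lies $b+c$ edges
before its end. One may then take $N=2(r+1)^2$, which gives
$\|f*g\|\le3(r+1)^3\|f\|\|g\|$.
\end{rmk}

\begin{thebibliography}{MW}

\bibitem[AD]{AD}
G.~Arzhantseva and C.~Dru\c{t}u, \emph{Geometry of infinitely presented
small cancellation groups, Rapid Decay and quasi-homomorphisms}, preprint,
2012, arXiv:1212.5280.

\bibitem[BM]{BM}
J.~Behrstock and Y.~Minsky, \emph{Centroids and the rapid decay property in
mapping class groups}, J. Lond. Math. Soc. (2) \textbf{84} (2011), 765--784.

\bibitem[BO]{BO}
C.~Bodart and D.~Osin, \emph{Finitely presented groups with transcendental
spectral radius}, Groups Geom. Dyn.; arXiv:2404.17840.

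\bibitem[CR]{CR}
I.~Chatterji and K.~Ruane, \emph{Some geometric groups with rapid decay},
Geom. Funct. Anal. \textbf{15} (2005), 311--339.

\bibitem[DS]{DS}
C.~Dru\c{t}u and M.~Sapir, \emph{Relatively hyperbolic groups with rapid
decay property}, Int. Math. Res. Not. (2005), no.~19, 1181--1194.

\bibitem[Haa]{Haa}
U.~Haagerup, \emph{An example of a nonnuclear $C^*$-algebra, which has the
metric approximation property}, Invent. Math. \textbf{50} (1979), 279--293.

\bibitem[dlH]{dlH}
P.~de~la Harpe, \emph{Groupes hyperboliques, alg\`ebres d'op\'erateurs et un
th\'eor\`eme de Jolissaint}, C. R. Acad. Sci. Paris S\'er. I Math.
\textbf{307} (1988), 771--774.

\bibitem[Jol]{Jol}
P.~Jolissaint, \emph{Rapidly decreasing functions in reduced $C^*$-algebras
of groups}, Trans. Amer. Math. Soc. \textbf{317} (1990), 167--196.

\bibitem[LS]{LS}
R.~Lyndon and P.~Schupp, \emph{Combinatorial group theory}, Springer, 1977.

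\bibitem[MW]{MW}
J.~McCammond and D.~Wise, \emph{Fans and ladders in small cancellation
theory}, Proc. London Math. Soc. (3) \textbf{84} (2002), 599--644.

\bibitem[Sap]{Sap}
M.~Sapir, \emph{The Rapid Decay property and centroids in groups}, J. Topol.
Anal. \textbf{7} (2015), 513--541; arXiv:1405.0757.

\bibitem[Str]{Str}
R.~Strebel, \emph{Small cancellation groups}, appendix to: \'E.~Ghys and
P.~de~la Harpe (eds.), Sur les groupes hyperboliques d'apr\`es Mikhael
Gromov, Progr. Math. \textbf{83}, Birkh\"auser, 1990, 227--273.

\end{thebibliography}

\end{document}
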